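\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathrm{E}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\cov}{\mathrm{Cov}}
\newcommand{\am}{{\alpha m}}
\newcommand{\ave}{\operatorname*{ave}}
\newcommand{\V}{\widehat V_\ell}

\title{A short proof of the variance expansion for block resampling\\ under Gaussian-subordinated long memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a transformed long-memory Gaussian series, the accuracy of a block resampling variance estimator depends on the transformation in a delicate way. Zhang, Lahiri and Nordman (2022) determined the variance of such estimators by expanding fourth order cumulants over connected multigraphs. We give a short, self-contained proof of their theorem that uses neither cumulants nor graphs. The two terms of the expansion come from the first and second Wiener chaoses, and one lemma on products of two observations disposes of everything else. The proof needs only a finite fourth moment. It gives all constants, for overlapping and non-overlapping blocks, and it corrects a logarithmic factor at the memory exponent $1/2$. The bias expansion and the optimal block size are derived as well.
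\end{abstract}

\section{Introduction}

The block bootstrap and subsampling estimate the variance of a sample mean by the empirical variance of averages over data blocks \cite{C86,K89,PR94}. Choosing the block length $\ell$ for a sample of size $n$ requires the bias and variance of this estimator. Under short-range dependence both are classical, and they lead to blocks of order $n^{1/3}$ \cite{K89,L99}.

Under long-range dependence (LRD), Zhang, Lahiri and Nordman \cite{ZLN} solved the problem for $X_t=G(Z_t)$, where $\{Z_t\}$ is Gaussian with covariances decaying like $k^{-\alpha}$. Their central result, Theorem~3.2 of \cite{ZLN}, expands the variance of the estimator into two terms. The order of one term does not depend on the Hermite rank of $G$. The other is governed by the first two consecutive non-zero Hermite coefficients. Their proof, the only one we know, splits the variance into six covariance and cumulant sums. These are treated in four lemmas, three of them in a supplement. The main lemma expands the cumulants over connected multigraphs and sorts the graphs into cases by their edge counts.

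We instead project the estimator onto the Wiener chaoses. Its first and second components give the two terms by direct calculation, and two facts show that the rest is negligible. First, the $q$th component of $X_sX_t$ has size at most of order $|s-t|^{-\alpha(m-q/2)}$ for $q\le 2m$, where $m$ is the Hermite rank. Second, the $q$th components of two such products at distance $k$ have correlation $O(k^{-\alpha q})$. Together these give a covariance of order $(\ell/k)^{\alpha q}$ between the $q$th components of two squared, normalized block means, so orders $q\ge3$ do not matter. The same two facts yield in a few lines the fourth moment bound needed for nearby blocks. Only finitely many chaoses are ever examined separately, so no summability condition on the Hermite coefficients is required.

Section~\ref{sec:2} sets up the processes and estimators. Section~\ref{sec:3} states the bias and variance expansions, Section~\ref{sec:4} gives the optimal block size, and Section~\ref{sec:5} concludes. The variance theorem is proved in Appendix~\ref{app:A}, and its lemmas in Appendix~\ref{app:B}. Appendix~\ref{app:C} treats the bias and block size; it is not needed for the variance theorem.

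Several ingredients come from earlier work. Clausel, Roueff, Taqqu and Tudor \cite{CRTT13,CRTT14} decomposed the wavelet scalogram of a subordinated process into chaoses. They found a competition between a second-chaos term and a first-chaos term created by consecutive Hermite coefficients, under spectral assumptions and rapid decay of those coefficients. Applying Gebelein's inequality \cite{G41,A94} to two pairs of Gaussian variables is an idea of Nourdin, Peccati and Yang \cite{NPY}, who used it for Berry--Esseen bounds. Bai and Taqqu \cite{BT17} bound the canonical correlation of whole blocks under spectral conditions; working with pairs avoids such conditions. Moment bounds like our Lemma~\ref{lem:four} go back to Taqqu \cite{T77}, and have been proved by diagrams \cite{T77,BS13} and by Meyer's inequalities \cite{NN20}. The calculation for linear $G$ in Step~5 is standard (cf.\ \cite{GRS99,KN11}). What we add is the combination of the two facts above, and the proofs of the fourth moment bound and of the theorem that result from it.

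\section{Preliminaries: processes and estimators}\label{sec:2}

\subsection{The LRD processes}

Let $\{Z_t\}$ be a stationary Gaussian sequence with mean zero, unit variance and
\begin{equation}\label{eq:cov}
\gamma(k)\equiv\E Z_0Z_k\sim C_0k^{-\alpha}\quad(k\to\infty),\qquad C_0>0,\quad 0<\alpha<1 .
\end{equation}
Let $X_t=G(Z_t)$ be square integrable and non-constant. Write $G=\sum_kJ_kH_k/k!$, where $H_k$ is the monic Hermite polynomial of degree $k$ and $J_k=\E[G(Z_0)H_k(Z_0)]$. The Hermite rank is $m=\min\{k\ge1:J_k\ne0\}$, and we assume $\am<1$. Then
\[
r(j)\equiv\cov(X_0,X_j)=\sum_{k\ge m}\frac{J_k^2}{k!}\gamma(j)^k\sim\frac{J_m^2C_0^m}{m!}|j|^{-\am}.
\]

With $I(\cdot)$ an indicator, for $0<\beta<1$ and $0<p<\infty$ put
\[
d_\beta=\int_0^1\!\!\int_0^1|x-y|^{-\beta}dx\,dy=\frac{2}{(1-\beta)(2-\beta)},\qquad
\omega_p(\ell)=\frac{(\log\ell)^{I(\alpha p=1)}}{\ell^{\min\{1,\alpha p\}}},\qquad \omega_\infty(\ell)=0 .
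\]
For an even sequence $f$, let $\langle f\rangle_\ell=\ell^{-2}\sum_{s,t=1}^\ell f(s-t)=\ell^{-1}\sum_{|j|<\ell}(1-|j|/\ell)f(j)$. If $f(j)\sim c|j|^{-\alpha p}$, comparison with an integral (or dominated convergence, when $\alpha p>1$) gives
\begin{equation}\label{eq:theta}
\frac{\langle f\rangle_\ell}{\omega_p(\ell)}\longrightarrow\theta(f)\equiv
\begin{cases}c\,d_{\alpha p}&\text{if }\alpha p<1,\\ 2c&\text{if }\alpha p=1,\\ \sum_{j\in\mathbb Z}f(j)&\text{if }\alpha p>1.\end{cases}
\end{equation}
In particular, the target of estimation satisfies
\[
v_n\equiv n^{\am}\var(\bar X_n)=n^{\am}\langle r\rangle_n\longrightarrow v_\infty\equiv J_m^2C_0^md_{\am}/m! .
\]

\subsection{The block-based estimators}

Let $D_i=\{i,\dots,i+\ell-1\}$. The blocks start at the points of $\mathcal T=\{1,1+\Delta,\dots,1+(N-1)\Delta\}$, where $(\Delta,N)=(1,n-\ell+1)$ for overlapping (OL) blocks and $(\Delta,N)=(\ell,\lfloor n/\ell\rfloor)$ for non-overlapping (NOL) blocks. Averages over $\mathcal T$ are written with $\ave$ or with a bar. In both cases the estimator of $v_n$ is
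\[
\V=\ave_i\,(W_i-\bar W)^2=\ave_iW_i^2-\bar W^2,\qquad W_i=\ell^{\am/2-1}\sum_{t\in D_i}X_t .
\]
All limits are taken as $n\to\infty$ with $\ell^{-1}+\ell/n\to0$.

\section{Bias and variance of the estimators}\label{sec:3}

Following \cite{ZLN}, define the second Hermite rank and the Hermite pair-rank by
\[
m_2=\inf\{k>m:J_k\ne0\},\qquad m_p=\inf\{k\ge m:J_kJ_{k+1}\ne0\},\qquad\inf\emptyset=\infty .
\]

\subsection{Bias}

For the bias only, assume that
\begin{equation}\label{eq:cov2}
\gamma(k)=C_0k^{-\alpha}\big(1+k^{-\nu}\Lambda(k)\big),\quad k\ge1,\qquad\text{with $\nu>1-\am$ and $\Lambda$ slowly varying.}
\end{equation}
Let $r_*(j)=I(j\ne0)\sum_{k>m}J_k^2\gamma(j)^k/k!$. Set $\mathcal B_1=\theta(r_*)$, using \eqref{eq:theta} with $p=m_2$, and $\mathcal B_1=0$ if $m_2=\infty$. With $\zeta(\beta)=\lim_k\{\sum_{j\le k}j^{-\beta}-k^{1-\beta}/(1-\beta)\}$, set
\[
\mathcal B_0=\var(X_0)+\frac{2J_m^2}{m!}\Big\{C_0^m\zeta(\am)+\sum_{k\ge1}\big[\gamma(k)^m-C_0^mk^{-\am}\big]\Big\}.
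\]

\begin{theorem}[cf.\ \cite{ZLN}, Theorem 3.1]\label{thm:bias}
Under \eqref{eq:cov2}, for OL or NOL blocks,
\[
\E\V-v_n=(\mathcal B_0+o(1))\,\ell^{\am-1}+(\mathcal B_1+o(1))\,\ell^{\am}\omega_{m_2}(\ell)-(v_\infty+o(1))(\ell/n)^{\am}.
\]
\end{theorem}

\subsection{Variance}

The main rate is
\[
\tau_n=(\ell/n)^{\min\{1,2\alpha\}}\,[\log(n/\ell)]^{I(\alpha=1/2)} .
\]
For $m\ge2$ we have $\alpha<1/2$, so $\tau_n=(\ell/n)^{2\alpha}$, and we define
\[
\phi_{\alpha,m}=\frac{2}{(1-2\alpha)(1-\alpha)}\left(\frac{J_m^2C_0^m\,d_{\alpha(m-1)}}{(m-1)!}\right)^2 .
\]
For $m=1$, let $g(x)=(|x+1|^{2-\alpha}-2|x|^{2-\alpha}+|x-1|^{2-\alpha})/2$ and
\[
a_\alpha=2v_\infty^2\times
\begin{cases}
1+\dfrac{(2-\alpha)^2(2\alpha^2+3\alpha-1)}{4(1-2\alpha)(3-2\alpha)}-\dfrac{\Gamma(3-\alpha)^2}{\Gamma(4-2\alpha)}&\text{if }\alpha<1/2,\\[2mm]
9/32&\text{if }\alpha=1/2,\\
\sum_{x\in\mathbb Z}g(x)^2&\text{if }\alpha>1/2,\text{ NOL},\\
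\int_{\mathbb R}g(x)^2dx&\text{if }\alpha>1/2,\text{ OL}.
\end{cases}
\]
Finally, let
\[
\psi(\rho)=\sum_{k\ge m}\frac{J_kJ_{k+1}}{k!}\rho^k\quad(|\rho|<1),\qquad\psi(1)=\lim_{\rho\uparrow1}\psi(\rho),\qquad h(j)=\psi(\gamma(j)).
\]
The limit exists when $\E X_0^4<\infty$ (see the proof of Lemma~\ref{lem:pair}). By Abel's theorem it equals $\sum_kJ_kJ_{k+1}/k!$ whenever that series converges. If $m_p<\infty$, then $h(j)\sim J_{m_p}J_{m_p+1}C_0^{m_p}|j|^{-\alpha m_p}/m_p!$. Using \eqref{eq:theta} with $p=m_p$, we put
\[
\lambda=4C_0d_\alpha\,\theta(h)^2=\frac{8C_0\,\theta(h)^2}{(1-\alpha)(2-\alpha)} .
\]
These are the constants $\phi_{\alpha,m}$, $a_\alpha$ and $\lambda_{\alpha,m_p}$ of \cite{ZLN}.

\begin{theorem}[cf.\ \cite{ZLN}, Theorem 3.2]\label{thm:var}
Suppose that \eqref{eq:cov} holds, that $G$ has Hermite rank $m<1/\alpha$, and that $\E G(Z_0)^4<\infty$. If $\ell^{-1}+\ell/n\to0$, then for OL or NOL blocks
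\[
\var(\V)=r_n+\begin{cases}\phi_{\alpha,m}\,\tau_n\,(1+o(1))&\text{if }m\ge2,\\ a_\alpha\,\tau_n\,(1+o(1))&\text{if }m=1.\end{cases}
\]
Here $r_n=0$ if $m_p=\infty$, and otherwise
\[
r_n=\frac{\lambda+o(1)}{n^{\alpha}}\left(\frac{\ell^{\am}\,[\log\ell]^{I(\alpha m_p=1)}}{\ell^{\min\{1,\alpha m_p\}}}\right)^2 .
\]
\end{theorem}

\begin{remark}
In \cite{ZLN} the moment hypothesis is Taqqu's condition $G\in\overline{\mathcal G}_4(1)$, which guarantees a finite fourth moment and permits the graph expansion. We use only the fourth moment, so every bounded $G$ is covered. Our factor $\lambda+o(1)$ is the same as their $\lambda(1+o(1))$ when $\lambda>0$, as they take it to be. It remains valid if $\theta(h)=0$.
\end{remark}

\begin{remark}
For $\alpha=1/2$, the statement in \cite{ZLN} (arXiv version) has $\log n$ where we have $\log(n/\ell)$. The two agree when $\log\ell=o(\log n)$, but $\log n$ cannot be right in general. Indeed, take fractional Gaussian noise, $G(z)=z$ and NOL blocks. The $W_i$ are then again fractional Gaussian noise, so $\var(\V)$ is a function of $N=\lfloor n/\ell\rfloor$ alone. Yet $(\ell/n)\log n$ equals $2N^{-1}\log N$ for $(\ell,n)=(N,N^2)$ and $3N^{-1}\log N$ for $(\ell,n)=(N^2,N^3)$.
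\end{remark}

\section{Best block size}\label{sec:4}

Let $p=\min\{1,\alpha m_2\}-\am$ and $\iota=I(\alpha m_2=1)$. The first two terms in Theorem~\ref{thm:bias} add up to $(\mathcal B+o(1))\ell^{-p}(\log\ell)^\iota$, where $\mathcal B=\mathcal B_1$ if $\alpha m_2\le1$ and $\mathcal B=\mathcal B_0+\mathcal B_1$ otherwise.

\begin{cor}[cf.\ \cite{ZLN}, Corollary 4.1]\label{cor:opt}
Assume the conditions of Theorems~\ref{thm:bias} and~\ref{thm:var}, and that $\mathcal B\ne0$. There is a constant $K>0$ such that, among block sequences with $\ell^{-1}+\ell/n\to0$, the error $\E(\V-v_n)^2$ is asymptotically minimal exactly when $\ell\sim K\ell_n^*$, where
\[
\ell_n^*=\begin{cases}[n^{\alpha}(\log n)^{\iota}]^{1/(p+\alpha)}&\text{if }\alpha<1/2,\\ (n/\log n)^{1/2}(\log n)^\iota&\text{if }\alpha=1/2,\\ n^{1/(3-2\alpha)}&\text{if }\alpha>1/2.\end{cases}
\]
\end{cor}

These are the orders given in \cite{ZLN}, with one exception. When $m\ge2$ and $\alpha m_2=1$, the power of $\log n$ is $1/(p+\alpha)$ rather than $1$.

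\section{Concluding remarks}\label{sec:5}

The proof approximates $\V-\E\V$ in $L^2$ by a Gaussian variable plus a Gaussian quadratic form; see \eqref{eq:main}. This explains the shape of Theorem~\ref{thm:var}. The quadratic form has degree two whatever the Hermite rank, so its rate does not involve $m$. The Gaussian part needs two Hermite polynomials whose product has a linear component, which happens only for consecutive degrees. We have not revisited the data-driven block rule of \cite{ZLN} or their extensions to other statistics.

\appendix

\section{Proof of Theorem~\ref{thm:var}}\label{app:A}

Adding a constant to $G$ does not change $\V$, so assume $J_0=0$. We write $\|\cdot\|$ for the $L^2$ norm, and $C$ for constants that do not depend on $n$, $\ell$ or the time indices. Let $P_q$ be the orthogonal projection onto the $q$th Wiener chaos of $\{Z_t\}$, and $P_{\ge q}=\sum_{j\ge q}P_j$. These projections map functions of $(Z_s,Z_t)$ to functions of $(Z_s,Z_t)$; see \cite{J97} for this and other basic facts.

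Put $w(j)=(1+|j|)^{-\alpha}$, so that $|\gamma|\le Cw$. Summing powers gives
\begin{equation}\label{eq:w}
\frac1\ell\sum_{|j|<\ell}w(j)^p\le C\omega_p(\ell)\quad(p>0),\qquad
\frac1{\ell^2}\sum_{s\in D_i,\,u\in D_j}w(s-u)^p\le\frac{C}{(\ell+|i-j|)^{\alpha p}}\quad(0\le\alpha p<1).
\end{equation}

We use three lemmas, proved in Appendix~\ref{app:B}. In the first two, $G$ may be any function with $\E G(Z_0)^4<\infty$ and $J_0=\dots=J_{m-1}=0$, where $m\ge1$. In particular, $J_m=0$ and $\am\ge1$ are allowed there.

\begin{lemma}[Pairs]\label{lem:pair}
Let $\kappa(j)=J_m^2\gamma(j)^{m-1}/(m-1)!$.
\begin{enumerate}
\item[(a)] $\|P_q(X_sX_t)\|\le Cw(s-t)^{m-q/2}$ for $0\le q\le2m$.
\item[(b)] $P_1(X_sX_t)=h(s-t)(Z_s+Z_t)$ and $P_2(X_sX_t)=\kappa(s-t)[Z_sZ_t-\gamma(s-t)]+e_{st}$, where $\|e_{st}\|\le Cw(s-t)^m$. If $G=J_mH_m/m!$, then $e_{st}=0$.
\item[(c)] Let $F,F'\in L^2$ be functions of $(Z_s,Z_t)$ and $(Z_u,Z_v)$, respectively, with no components of order below $q$. Then
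\[
|\E FF'|\le(C\delta)^q\|F\|\|F'\|,\qquad\delta=\max\{w(s-u),w(s-v),w(t-u),w(t-v)\}.
\]
\end{enumerate}
\end{lemma}

\begin{lemma}[Fourth moments]\label{lem:four}
If $n\ge2$, $0\le a_t\le C/n$ and $\sum_{t=1}^na_t=1$, then $\|\sum_{t=1}^na_tX_t\|_4^2\le C\omega_m(n)$.
\end{lemma}

\begin{lemma}[Averaging over blocks]\label{lem:ave}
Suppose $|c_n(k)|\le C(1+|k|/\ell)^{-\beta}$ with $\beta>0$.
\begin{enumerate}
\item[(a)] $\max_{i\in\mathcal T}\ave_j|c_n(i-j)|\le C(\ell/n)\sum_{k=1}^{\lceil n/\ell\rceil}k^{-\beta}$.
\item[(b)] Suppose also that $\beta<1$, and that $|k/\ell|^\beta c_n(k)\to c$ whenever $|k|/\ell\to\infty$. For $x\in(0,1]$, let $i(x)$ be the $\lceil Nx\rceil$th point of $\mathcal T$. Then, for $x\ne y$, the kernels $(n/\ell)^\beta c_n(i(x)-i(y))$ converge to $c|x-y|^{-\beta}$ and are bounded in modulus by $C|x-y|^{-\beta}$. Hence
\[
\ave_{i,j}c_n(i-j)=(c\,d_\beta+o(1))(\ell/n)^\beta .
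\]
\end{enumerate}
\end{lemma}

\paragraph{Step 1: decomposition.}
Define $A_i$ like $W_i$, with $G$ replaced by its leading term $J_mH_m/m!$. Apply Lemma~\ref{lem:four} to $G$, to the leading term, and (with $m+1$ in place of $m$) to their difference. Since $\omega_{m+1}(\ell)=o(\ell^{-\am})$, we get $\|W_i\|_4+\|A_i\|_4\le C$ and $\|W_i-A_i\|_4\to0$. The lemma also applies to $\bar W=\ell^{\am/2}\sum_ta_tX_t$ and $\bar A$, because $a_t\le1/(N\Delta)\le C/n$. Using $\|x^2-y^2\|\le\|x-y\|_4\|x+y\|_4$, we obtain
\begin{equation}\label{eq:red}
\|W_i^2-A_i^2\|\to0,\qquad\|\bar A^2\|=O\big((\ell/n)^{\am}\big),\qquad\|\bar W^2-\bar A^2\|=o\big((\ell/n)^{\am}\big).
\end{equation}
Now write $W_i^2=\E W_i^2+L_i+Q_i+R_i$, where $L_i=P_1W_i^2$ and $Q_i=P_2A_i^2$. By Lemma~\ref{lem:pair}(b),
\[
L_i=2\ell^{\am-2}\sum_{s,t\in D_i}h(s-t)Z_s,\qquad Q_i=\ell^{\am-2}\sum_{s,t\in D_i}\kappa(s-t)[Z_sZ_t-\gamma(s-t)].
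\]
Below, $k$ denotes $|i-j|$. If $k\ge2\ell$, every point of $D_i$ is at distance at least $k/2$ from $D_j$.

\paragraph{Step 2: the remainder is negligible.}
Split $R_i$ into its components of orders $q=2,\dots,2m$ and the tail $P_{\ge2m+1}R_i$. Each piece has the form $\ell^{\am-2}\sum_{s,t\in D_i}F_{st}$, where $F_{st}$ is $e_{st}$, $P_q(X_sX_t)$ or $P_{\ge2m+1}(X_sX_t)$. By Lemma~\ref{lem:pair}(a),(b) and \eqref{eq:w},
\[
\ell^{\am-2}\sum_{s,t\in D_i}\|F_{st}\|\le
\begin{cases}C&\text{for }q=2,\\ C\ell^{\alpha q/2}&\text{for }3\le q\le2m,\\ C\ell^{\am}&\text{for the tail.}\end{cases}
\]
Different pieces are orthogonal. For $k\ge2\ell$, Lemma~\ref{lem:pair}(c) with $\delta\le Ck^{-\alpha}$ therefore gives
\[
|\E R_iR_j|\le C\Big[\ell^{-2\alpha}(\ell/k)^{2\alpha}+\sum_{q=3}^{2m}(\ell/k)^{\alpha q}+\ell^{-\alpha}(\ell/k)^{\alpha(2m+1)}\Big].
\]
For $k<2\ell$, use $|\E R_iR_j|\le\|R_i\|^2\le C$. If $m=1$, the sum over $q$ above is empty, and $R_i=P_{\ge2}(W_i^2-A_i^2)$ tends to zero in $L^2$ by \eqref{eq:red}. Thus, uniformly in $k$,
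\[
|\E R_iR_j|\le o(1)(1+k/\ell)^{-2\alpha}+C\,I(m\ge2)(1+k/\ell)^{-3\alpha}.
\]
The bound in Lemma~\ref{lem:ave}(a) is $O(\tau_n)$ for $\beta=2\alpha$. It is $o(\tau_n)$ for $\beta=3\alpha$ when $\alpha<1/2$, which holds if $m\ge2$. Hence $\|\bar R\|^2=o(\tau_n)$.

Define an element of the second chaos by
\[
U=\bar Q\quad(m\ge2),\qquad U=\bar Q-(\bar A^2-\E\bar A^2)\quad(m=1).
\]
Since $(\ell/n)^{2\am}$ is $O(\tau_n)$ for $m=1$ and $o(\tau_n)$ for $m\ge2$, the last two bounds in \eqref{eq:red} give
\begin{equation}\label{eq:main}
\V-\E\V=\bar L+U+\mathcal E,\qquad\E[\bar LU]=0,\qquad\|\mathcal E\|^2=o(\tau_n).
\end{equation}
It remains to compute $\|\bar L\|^2$ and $\|U\|^2$.

\paragraph{Step 3: the first chaos.}
If $m_p=\infty$, then $h=0$ and $\bar L=0$. Otherwise $|h|\le Cw^{m_p}$, and we put $\varepsilon=\ell^{\am}\omega_{m_p}(\ell)$. We have
\[
\E L_iL_j=4\ell^{2\am-4}\sum_{s,t\in D_i}\sum_{u,v\in D_j}h(s-t)h(u-v)\gamma(s-u).
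\]
Summing first over $t$ and $v$, \eqref{eq:w} gives $|\E L_iL_j|\le C\varepsilon^2(\ell+k)^{-\alpha}$. If $k/\ell\to\infty$, then $\gamma(s-u)\sim C_0k^{-\alpha}$ uniformly in $s$ and $u$. So \eqref{eq:theta} and $\langle|h|\rangle_\ell\le C\omega_{m_p}(\ell)$ give $\E L_iL_j=(4C_0\theta(h)^2+o(1))\varepsilon^2k^{-\alpha}$. Lemma~\ref{lem:ave}(b), applied to $\ell^\alpha\varepsilon^{-2}\E L_iL_j$ with $\beta=\alpha$, yields
\[
\|\bar L\|^2=(\lambda+o(1))\,\varepsilon^2n^{-\alpha}.
\]

\paragraph{Step 4: the second chaos for $m\ge2$.}
Since $\cov(Z_sZ_t,Z_uZ_v)=\gamma(s-u)\gamma(t-v)+\gamma(s-v)\gamma(t-u)$,
\[
\E Q_iQ_j=2\ell^{2\am-4}\sum_{s,t\in D_i}\sum_{u,v\in D_j}\kappa(s-t)\kappa(u-v)\gamma(s-u)\gamma(t-v).
\]
By \eqref{eq:w}, $\ell^{\am}\langle|\kappa|\rangle_\ell\le C\ell^\alpha$, so this is $O((\ell/k)^{2\alpha})$ for $k\ge2\ell$. For every $k$ it is at most $\|A_i\|_4^4\le C$ in modulus. If $k/\ell\to\infty$, then by \eqref{eq:theta}
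\[
\E Q_iQ_j\sim2C_0^2k^{-2\alpha}\big(\ell^{\am}\langle\kappa\rangle_\ell\big)^2\sim2\left(\frac{J_m^2C_0^md_{\alpha(m-1)}}{(m-1)!}\right)^2(\ell/k)^{2\alpha}.
\]
Lemma~\ref{lem:ave}(b) with $\beta=2\alpha$ gives $\|U\|^2\sim\phi_{\alpha,m}\tau_n$.

\paragraph{Step 5: the second chaos for $m=1$.}
Here the $A_i$ are jointly Gaussian, and $U$ is $\ave_i(A_i-\bar A)^2$ minus its mean. With $c_{ij}=\E A_iA_j$,
\begin{equation}\label{eq:gauss}
\|U\|^2=2\ave_{i,j}\cov(A_i-\bar A,A_j-\bar A)^2=2\Big[\ave_{i,j}c_{ij}^2-2\ave_i\big(\ave_jc_{ij}\big)^2+\big(\ave_{i,j}c_{ij}\big)^2\Big].
\end{equation}
The function $g$ is continuous and positive, and $g(x)\sim|x|^{-\alpha}/d_\alpha$ at infinity. We claim that
\begin{equation}\label{eq:g}
c_{ij}=v_\infty\,g(k/\ell)(1+o(1))\quad\text{uniformly in }k.
\end{equation}
It suffices to check this along sequences with $k/\ell\to x\in[0,\infty]$. If $x=\infty$, both sides are asymptotic to $J_1^2C_0(\ell/k)^\alpha$. If $x<\infty$, let $S(j)=\var(Z_1+\dots+Z_j)\sim C_0d_\alpha j^{2-\alpha}$. Then
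\[
c_{ij}=\tfrac12J_1^2\ell^{\alpha-2}\big[S(k+\ell)-2S(k)+S(|k-\ell|)\big]\to v_\infty g(x).
\]
This proves \eqref{eq:g}, so Lemma~\ref{lem:ave} applies to $c_{ij}$ with $\beta=\alpha$.

Suppose $\alpha<1/2$. By Lemma~\ref{lem:ave}(b) and dominated convergence, $(n/\ell)^\alpha c_{i(x)i(y)}\to v_\infty\mathcal K(x,y)$ in $L^2([0,1]^2)$, where $\mathcal K(x,y)=|x-y|^{-\alpha}/d_\alpha$. Put
\[
\mathcal K_1(x)=\int_0^1\mathcal K(x,y)\,dy=\frac{2-\alpha}{2}\big[x^{1-\alpha}+(1-x)^{1-\alpha}\big].
\]
Then $\int\mathcal K_1=1$, and
\[
\iint\mathcal K^2=\frac{(1-\alpha)(2-\alpha)^2}{4(1-2\alpha)},\qquad2\int\mathcal K_1^2=\frac{(2-\alpha)^2}{3-2\alpha}+\frac{\Gamma(3-\alpha)^2}{\Gamma(4-2\alpha)} .
\]
So \eqref{eq:gauss} gives $\|U\|^2/\tau_n\to2v_\infty^2[\iint\mathcal K^2-2\int\mathcal K_1^2+1]=a_\alpha$. The bracket is positive, being the squared norm of the unbounded function $\mathcal K(x,y)-\mathcal K_1(x)-\mathcal K_1(y)+1$.

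Suppose $\alpha\ge1/2$. By Lemma~\ref{lem:ave}(a), the last two terms in \eqref{eq:gauss} are $O((\ell/n)^{2\alpha})=o(\tau_n)$. By \eqref{eq:g} and $N\Delta\sim n$, the first term is asymptotic to
\[
2v_\infty^2\,\frac\ell n\cdot\frac\Delta\ell\sum_{|j|<N}\Big(1-\frac{|j|}N\Big)g(j\Delta/\ell)^2 .
\]
For $\alpha>1/2$, dominated convergence shows that the factor after $\ell/n$ tends to $\sum_xg(x)^2$ if $\Delta=\ell$, and to $\int g^2$ if $\Delta=1$. For $\alpha=1/2$ we have $g(x)^2\sim9/(64|x|)$, so that factor is asymptotic to $(9/32)\log(n/\ell)$ for both block types. Again $\|U\|^2\sim a_\alpha\tau_n$.

\paragraph{Conclusion.}
In all cases $\|U\|^2=O(\tau_n)$. By \eqref{eq:main} and the Cauchy--Schwarz inequality,
\[
\var(\V)=\|\bar L\|^2+\|U\|^2+o\big(\|\bar L\|^2+\tau_n\big).
\]
Steps 3--5 now give the theorem. \qed

\section{Proofs of Lemmas~\ref{lem:pair}--\ref{lem:ave}}\label{app:B}

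Note first that $\rho_*\equiv\sup_{j\ne0}|\gamma(j)|<1$. Indeed, $\gamma(j)\to0$, and $|\gamma(j)|=1$ would force $|\gamma(kj)|=1$ for all $k$.

\begin{proof}[Proof of Lemma~\ref{lem:pair}]
Let $(Z,Z')$ be jointly normal with standard marginals and correlation $\rho$, and let $Y_{ab}=P_{a+b}(Z^aZ'^b)$ be the Wick monomials. The generating functions of the Hermite polynomials and of the Wick monomials satisfy
\[
e^{xZ-x^2/2}\,e^{yZ'-y^2/2}=e^{\rho xy}\,e^{xZ+yZ'-\var(xZ+yZ')/2}=e^{\rho xy}\sum_{a,b\ge0}\frac{x^ay^b}{a!\,b!}Y_{ab}.
\]
Comparing coefficients gives the usual product formula: for every polynomial $G$,
\begin{equation}\label{eq:prod}
P_q[G(Z)G(Z')]=\sum_{a+b=q}\frac{\psi_{ab}(\rho)}{a!\,b!}Y_{ab},\qquad\psi_{ab}(\rho)=\sum_{j\ge0}\frac{J_{a+j}J_{b+j}}{j!}\rho^j .
\end{equation}
Since $|J_k|\le\sqrt{k!}\,\|G\|$, the coefficient of $\rho^j$ is at most $(q+j)^{q/2}\|G\|^2$ in modulus. Hence, for $|\rho|<1$, both sides of \eqref{eq:prod} are continuous as maps of $G\in L^4$ into $L^2$. Polynomials are dense in Gaussian $L^4$, so \eqref{eq:prod} holds for all $G\in L^4$ when $|\rho|<1$.

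(a), (b). Let $s\ne t$ and $\rho=\gamma(s-t)$, so that $|\rho|\le\rho_*$. The series $\psi_{ab}$ has no terms with $j<m-\min\{a,b\}$. For $q\le2m$ this gives $|\psi_{ab}(\rho)|\le C|\rho|^{m-\min\{a,b\}}$, and (a) follows. For (b), observe that
\[
\psi_{10}=\psi_{01}=\psi,\qquad\psi_{11}(\rho)=\frac{J_m^2\rho^{m-1}}{(m-1)!}+O(|\rho|^m),\qquad\psi_{20}(\rho)=\psi_{02}(\rho)=O(|\rho|^m).
\]
If $G=J_mH_m/m!$, the $O$-terms vanish and \eqref{eq:prod} also holds at $\rho=1$, so $e_{st}=0$ for all $s,t$.

For $s=t$ the norm bounds are trivial, as $w(0)=1$ and $\E X_t^4<\infty$. It remains to identify $P_1X_t^2=\E[ZG(Z)^2]Z_t$. By \eqref{eq:prod}, $\E[ZG(Z)G(Z')]=(1+\rho)\psi(\rho)$ for $|\rho|<1$. Now $ZG(Z)\in L^2$, and $\|G(Z')-G(Z)\|^2=2\sum_kJ_k^2(1-\rho^k)/k!\to0$ as $\rho\uparrow1$. So $\psi(1)$ exists and $\E[ZG(Z)^2]=2\psi(1)=2h(0)$.

(c). Let $\varrho$ be the largest correlation between $\mathrm{span}(Z_s,Z_t)$ and $\mathrm{span}(Z_u,Z_v)$. Gebelein's inequality (see \cite[Theorem 6]{NPY}) states that $|\E FF'|\le\varrho^q\|F\|\|F'\|$. For completeness, here is the reason. By the singular value decomposition, the two spans have orthonormal bases with $\E\xi_i\xi_j'=\varrho_iI(i=j)$ and $0\le\varrho_i\le\varrho\le1$. In the corresponding product Hermite bases, the form $\E FF'$ is diagonal, and its entries of order $j\ge q$ are at most $\varrho^j\le\varrho^q$.

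Finally, $\rho_*<1$ implies that a unit vector of $\mathrm{span}(Z_s,Z_t)$ can be written as $xZ_s+yZ_t$ with $|x|+|y|\le C$, and likewise for the other span. Hence $\varrho\le C\delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:four}]
Label four given times as $s,t,u,v$ so that $|s-t|$ is the smallest of the six distances. Then $\delta\le w(s-t)$. Split $X_sX_t$ and $X_uX_v$ by the projections $P_0,\dots,P_{2m-1},P_{\ge2m}$. With $\eta^2=w(s-t)w(u-v)$, Lemma~\ref{lem:pair}(a),(c) gives
\[
|\E X_sX_tX_uX_v|\le C\sum_{q=0}^{2m}\eta^{2m-q}\delta^q\le C(\eta^{2m}+\delta^{2m})\le Cw(s-t)^m\big[w(u-v)^m+\delta^m\big].
\]
Thus, for any labelling, $|\E X_{t_1}X_{t_2}X_{t_3}X_{t_4}|$ is at most $C$ times the sum of the products $w(t_i-t_j)^mw(t_{i'}-t_{j'})^m$ over distinct two-element subsets $\{i,j\}\ne\{i',j'\}$ of $\{1,2,3,4\}$. Multiply such a product by $a_{t_1}a_{t_2}a_{t_3}a_{t_4}$. Sum first over a time whose label lies in $\{i',j'\}\setminus\{i,j\}$, and then over $t_i$. By \eqref{eq:w}, each of these sums contributes at most $C\omega_m(n)$. The remaining weights sum to one.
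\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ave}]
Any $\ell$ consecutive integers contain at most a fraction $C\ell/n$ of $\mathcal T$, which gives (a). For (b), note that $|i(x)-nx|\le2\ell$. Hence $4\ell+|i(x)-i(y)|\ge n|x-y|$, which gives the bound. Also $|i(x)-i(y)|\sim n|x-y|$ for $x\ne y$, which gives the limit. Averages over $\mathcal T$ are integrals over $(0,1]$, so the last claim follows by dominated convergence.
\end{proof}

\section{Proofs of Theorem~\ref{thm:bias} and Corollary~\ref{cor:opt}}\label{app:C}

\begin{proof}[Proof of Theorem~\ref{thm:bias}]
With $J_0=0$ we have $\E\V=v_\ell-\E\bar W^2$. Put $\beta=\am$ and $c=J_m^2C_0^m/m!$. Since $r(j)\sim c|j|^{-\beta}$, \eqref{eq:w} and Lemma~\ref{lem:ave}(b), applied to $\E W_iW_j$, give $\E\bar W^2\sim v_\infty(\ell/n)^\beta$.

Write $r=r_0+r_1+r_*$, where $r_0(j)=c|j|^{-\beta}$ for $j\ne0$ and $r_0(0)=0$. By \eqref{eq:cov2}, $r_1$ is absolutely summable, so $\ell\langle r_1\rangle_\ell\to\sum_jr_1(j)=\mathcal B_0-2c\zeta(\beta)$. Also
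\[
\ell\langle r_0\rangle_\ell=2c\sum_{j=1}^\ell\big(j^{-\beta}-j^{1-\beta}/\ell\big)=c\,d_\beta\ell^{1-\beta}+2c\zeta(\beta)+o(1).
\]
Together with \eqref{eq:theta} for $r_*$, this yields
\[
v_\ell-v_\infty=(\mathcal B_0+o(1))\ell^{\beta-1}+(\mathcal B_1+o(1))\ell^\beta\omega_{m_2}(\ell).
\]
The same formula holds for $v_n-v_\infty$. Its terms are of smaller order because $\ell/n\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:opt}]
Let $b_\ell=\ell^{-p}(\log\ell)^\iota$, and let $\tau_n^*$ be the value of $\tau_n$ at $\ell=\ell_n^*$. By the choice of $\ell_n^*$, the ratio $b_{\ell_n^*}^2/\tau_n^*$ has a finite positive limit. Since $(\ell/n)^{2\am}=O(\tau_n)$ and $\mathcal B\ne0$, the two theorems show that the mean squared error (MSE) is at least a positive multiple of $b_\ell^2+\tau_n$. So $\mathrm{MSE}/\tau_n^*\to\infty$ if $\ell/\ell_n^*$ tends to $0$ or $\infty$.

If $m_p>m$, then $m_p\ge m_2$, and $r_n=O(n^{-\alpha}b_\ell^2)$ is negligible. If $m_p=m$, then $r_n\sim\lambda n^{-\alpha}$ regardless of $\ell$. In that case $p\le\alpha$, so $n^{-\alpha}\le b_\ell\tau_n^{1/2}$, and taking $\ell=\ell_n^*$ gives $n^{-\alpha}=O(\tau_n^*)$.

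Hence, if $\ell/\ell_n^*\to x\in(0,\infty)$, then up to a bounded term that does not depend on $\ell$, the ratio $\mathrm{MSE}/\tau_n^*$ tends to
\[
f(x)=(B'x^{-p}-v'x^\alpha)^2+c'x^{\min\{1,2\alpha\}}.
\]
Here $B'\ne0$, $v'=v_\infty I(m=1,\ \alpha<1/2)$, and $c'>0$ is $\phi_{\alpha,m}$ or $a_\alpha$. The function $f$ has a unique minimizer $K$. This is clear if $v'=0$. Otherwise $x^{2p+1}f'(x)$ is a quadratic in $x^{p+\alpha}$ with positive leading coefficient and negative constant term.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{A94} Arcones, M. A. (1994). Limit theorems for nonlinear functionals of a stationary Gaussian sequence of vectors. \emph{Ann. Probab.} \textbf{22} 2242--2274.

\bibitem{BT17} Bai, S. and Taqqu, M. S. (2017). On the validity of resampling methods under long memory. \emph{Ann. Statist.} \textbf{45} 2365--2399.

\bibitem{BS13} Bardet, J.-M. and Surgailis, D. (2013). Moment bounds and central limit theorems for Gaussian subordinated arrays. \emph{J. Multivariate Anal.} \textbf{114} 457--473.

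\bibitem{C86} Carlstein, E. (1986). The use of subseries values for estimating the variance of a general statistic from a stationary sequence. \emph{Ann. Statist.} \textbf{14} 1171--1179.

\bibitem{CRTT13} Clausel, M., Roueff, F., Taqqu, M. S. and Tudor, C. (2013). High order chaotic limits of wavelet scalograms under long-range dependence. \emph{ALEA} \textbf{10}. arXiv:1201.4831.

\bibitem{CRTT14} Clausel, M., Roueff, F., Taqqu, M. S. and Tudor, C. (2014). Wavelet estimation of the long memory parameter for Hermite polynomial of Gaussian processes. \emph{ESAIM Probab. Stat.} \textbf{18}. arXiv:1105.1011.

\bibitem{G41} Gebelein, H. (1941). Das statistische Problem der Korrelation als Variations- und Eigenwertproblem und sein Zusammenhang mit der Ausgleichsrechnung. \emph{Z. Angew. Math. Mech.} \textbf{21} 364--379.

\bibitem{GRS99} Giraitis, L., Robinson, P. M. and Surgailis, D. (1999). Variance-type estimation of long memory. \emph{Stochastic Process. Appl.} \textbf{80} 1--24.

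\bibitem{J97} Janson, S. (1997). \emph{Gaussian Hilbert Spaces}. Cambridge Univ. Press.

\bibitem{KN11} Kim, Y. M. and Nordman, D. J. (2011). Properties of a block bootstrap under long-range dependence. \emph{Sankhy\=a A} \textbf{73} 79--109.

\bibitem{K89} K\"unsch, H. R. (1989). The jackknife and the bootstrap for general stationary observations. \emph{Ann. Statist.} \textbf{17} 1217--1241.

\bibitem{L99} Lahiri, S. N. (1999). Theoretical comparisons of block bootstrap methods. \emph{Ann. Statist.} \textbf{27} 386--404.

\bibitem{NN20} Nourdin, I. and Nualart, D. (2020). The functional Breuer--Major theorem. \emph{Probab. Theory Related Fields} \textbf{176} 203--218.

\bibitem{NPY} Nourdin, I., Peccati, G. and Yang, X. (2019). Berry--Esseen bounds in the Breuer--Major CLT and Gebelein's inequality. \emph{Electron. Commun. Probab.} \textbf{24}. arXiv:1812.08838 (whose numbering we follow).

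\bibitem{PR94} Politis, D. N. and Romano, J. P. (1994). Large sample confidence regions based on subsamples under minimal assumptions. \emph{Ann. Statist.} \textbf{22} 2031--2050.

\bibitem{T77} Taqqu, M. S. (1977). Law of the iterated logarithm for sums of non-linear functions of Gaussian variables that exhibit a long range dependence. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{40} 203--238.

\bibitem{ZLN} Zhang, Q., Lahiri, S. N. and Nordman, D. J. (2022). On optimal block resampling for Gaussian-subordinated long-range dependent processes. \emph{Ann. Statist.} \textbf{50} 3619--3646. arXiv:2208.01713 (the version to which our comparisons refer).

\end{thebibliography}
\end{document}
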